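\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dket}[1]{|#1\rangle\!\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\mathbb{E}}
\begin{document}

\title{Information-disturbance tradeoff for many copies of a maximally entangled state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for large $N$, how much $N$ copies of an unknown maximally entangled state of two $d$-level systems must be disturbed in order to estimate the state. At any fixed estimation fidelity the least infidelity of the whole output falls as $1/N^2$, and we find its exact coefficient. An estimate with small infidelity $\epsilon$, at small disturbance $\delta$, takes asymptotically $(d^2-1)^{3/2}/(8\epsilon\sqrt{2\delta})$ copies, uniformly in $d$. When the copies are tested one by one, the optimal tradeoff converges for $N\gg d^2$ to an explicit curve that does not depend on $d$. Each bound is matched by an explicit instrument.
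\end{abstract}
\maketitle

A measurement that reveals something about an unknown quantum state must also change it. The exact terms of this exchange matter both for the foundations of the theory and for quantum cryptography \cite{fp}.

In state estimation, the optimal tradeoff was found by Banaszek for one copy of a pure state \cite{ban}, and by Sacchi for one copy of a maximally entangled state \cite{sac}. Sacchi's curve also governs one use of an unknown unitary \cite{bisio}. Other work treats several copies of an unrestricted pure state \cite{bd,mf} and coherent states \cite{spin,cv}. The general covariant problem is a semidefinite program \cite{cov}, recently solved for antiparallel spins \cite{anti}. For many copies of a maximally entangled state we know only of results on the best estimation, with no regard to disturbance \cite{cds}. The known rates for gentle measurements \cite{ar,bjs} concern general mixed states, and constrain the disturbance for each outcome separately.

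The problem is the following. One receives $N$ copies of a random maximally entangled state, and must return $N$ copies together with a guess of the state. The guess is scored by the estimation fidelity $G$. The returned copies are scored either jointly, by the operation fidelity $F$, or one by one as in Ref.~\cite{bd}, by a fidelity $F_1$. For $N=1$ both choices give the problem of Ref.~\cite{sac}. There the input space is irreducible under local unitaries, and one eigenvalue problem settles the matter. For $N$ copies there is a separate normalization constraint for every Young diagram.

In this Letter we prove tradeoff inequalities for all $N$ and $d$, and construct instruments that saturate them for large $N$. We obtain the optimal $F$ at every fixed $G$ [Eq.~(\ref{res1})], the number of copies needed for an accurate and gentle estimate in any dimension [Eq.~(\ref{res2})], and the whole limiting curve for $F_1$ [Eqs.~(\ref{res3}) and (\ref{res4})].

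Maximally entangled states serve as a resource in teleportation and as the Choi states of unknown gates. The results say how well a supply of them can be characterized without using it up.

Our bounds come from integration by parts on the group, as in the van Trees inequality \cite{gl}. Our instruments use the measurement of Ref.~\cite{cds} and the description of a group orbit by its representation weights \cite{ms}. They also extend the economical cloners known for phase states \cite{bdm} and for entangled qubit pairs \cite{cy}. An inverse square root dependence on the error was recently found for the cloning of phase states \cite{her}. The last instrument combines the bosonic picture of many copies \cite{gk} with partial measurement and feed-forward \cite{cv}.

Let $d\ge2$ and $m=d^2-1$. With $\dket{A}=\sum_{ij}A_{ij}|i\rangle|j\rangle$, the states are
\[
\psi_g=\dket{U_g}/\sqrt d\,,\qquad \Psi_g=\psi_g^{\otimes N},\qquad g\in SU(d),
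\]
and $dg$ is the normalized Haar measure. An instrument is given by operators $A_r$ with $\sum_rA_r^\dag A_r=1$, and by guesses $\psi_{h_r}$. The label $r$ includes the Kraus index, and the sum may be an integral. Let $P_g$ project on $\psi_g$, let $Q_g=\sum_{i=1}^NP_g^{(i)}$, and put $f_r(g)=|\langle\psi_{h_r}|\psi_g\rangle|^2$. The three fidelities are
\begin{gather}
G=\int dg\sum_r\|A_r\Psi_g\|^2f_r(g)\,,\qquad
F=\int dg\sum_r|\langle\Psi_g|A_r|\Psi_g\rangle|^2,\nonumber\\
F_1=\frac1N\int dg\sum_r\langle\Psi_g|A_r^\dag Q_gA_r|\Psi_g\rangle\,.
\end{gather}
We write $\epsilon=1-G$ and $\delta=1-F$, and often omit the argument $g$. Constants in $O(\cdot)$ do not depend on $d$ unless $d$ is said to be fixed.

Choose traceless Hermitian matrices $T_1,\dots,T_m$ with $\Tr T_aT_b=d\,\delta_{ab}$. They satisfy $\sum_aT_a^2=m$ and $Z\equiv\sum_aT_a\otimes T_a=dS-1$, where $S$ is the swap. Let $\partial_a$ be the derivative along $U_g\mapsto U_ge^{itT_a}$, with gradient $\nabla$ and Laplacian $\Delta=\sum_a\partial_a^2$. The vectors $e_a=\partial_a\psi$ complete $\psi$ to an orthonormal basis, and $\Delta\psi=-m\psi$. It follows that
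\begin{equation}
\Delta P=2(1-d^2P)\,,\qquad \Delta f_r=2(1-d^2f_r)\,,\qquad |\nabla f_r|^2\le4f_r(1-f_r)\,.
\label{lap}
\end{equation}
For $N$ copies, the vectors $\Psi$ and $\partial_a\Psi/\sqrt N$ are orthonormal, and
\begin{equation}
\Delta\Psi=-mN\Psi+\xi\,,\qquad \xi\perp\Psi\,,\qquad\|\xi\|^2=2mN(N-1)\,.
\label{xi}
\end{equation}
Here $\xi$ is twice the sum, over $a$ and over unordered pairs of copies, of the vector in which both copies of the pair are replaced by $e_a$.

For any smooth scalar or vector functions $v_r(g)$, integration by parts and Eq.~(\ref{lap}) give
\begin{equation}
\int dg\sum_r\|v_r\|^2(d^2f_r-1)=\operatorname{Re}\int dg\sum_{r,a}(\partial_af_r)\langle\partial_av_r|v_r\rangle\,.
\label{parts}
\end{equation}
Taking $v_r=A_r\Psi$ and using the Cauchy-Schwarz inequality, we find
\begin{equation}
(d^2G-1)^2\le mN\int dg\sum_r\|A_r\Psi\|^2|\nabla f_r|^2\le4mN\epsilon\,.
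\label{vt}
\end{equation}

We first bound the joint fidelity $F$. Write $A_r\Psi=\phi_r\Psi+\eta_r$ with $\eta_r\perp\Psi$. Then $F_g=\sum_r|\phi_r|^2$ has mean $F$, and $\sum_r\|\eta_r\|^2=1-F_g$. The quantity that links information to disturbance is
\[
K=\int dg\sum_r|\nabla\phi_r|^2 .
\]
Since $\Delta$ is self-adjoint, $\int dg\sum_r\langle\Delta(\phi_r\Psi)|A_r\Psi\rangle=\int dg\sum_r\langle\phi_r\Psi|A_r\Delta\Psi\rangle$. When Eq.~(\ref{xi}) is inserted, the large terms $-mNF$ on the two sides cancel, leaving
\begin{equation}
K=\int dg\sum_r\Big[2\sum_a(\partial_a\phi_r^*)\langle\partial_a\Psi|\eta_r\rangle+\phi_r^*\langle\xi|\eta_r\rangle-\phi_r^*\langle\Psi|A_r|\xi\rangle\Big].
\label{key}
\end{equation}
By the Cauchy-Schwarz inequality, the first term is at most $2\sqrt{NK\delta}$ in modulus, and the second at most $\|\xi\|\sqrt\delta$. For the third, regard $(\phi_r\Psi)_r$, $(A_r\Psi)_r$ and $(A_r\xi)_r$ as vectors in a direct sum. The last has norm $\|\xi\|$ and is orthogonal to the unit vector $(A_r\Psi)_r$. The component of $(\phi_r\Psi)_r$ orthogonal to that unit vector has squared norm $F_g(1-F_g)$. So the third term is also at most $\|\xi\|\sqrt\delta$. Hence $K\le2\sqrt{NK\delta}+N\sqrt{8m\delta}$, which gives
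\begin{equation}
K\le N\Big(\sqrt\delta+\sqrt{\delta+\sqrt{8m\delta}}\,\Big)^2 .
\label{Kup}
\end{equation}
For small $\delta$ the right side is $(1+o(1))N\sqrt{8m\delta}$, uniformly in $d$.

A good estimate forces $K$ to be large. Let $E_0(\lambda)$ be the lowest eigenvalue of $-\Delta-\lambda|\Tr U_g|^2/d^2$ on $SU(d)$, and define
\begin{equation}
K_*(G)=\sup_{\lambda\ge0}\,[E_0(\lambda)+\lambda G]\,.
\label{Kstar}
\end{equation}
The ground state $\varphi_\lambda$ is nondegenerate and positive, and so is invariant under conjugation and under the center. The mean of $|\Tr U_g|^2/d^2$ in this state is $-E_0'(\lambda)$. It rises continuously from $1/d^2$ to $1$, because $E_0$ is concave and $E_0(\lambda)/\lambda\to-1$. Thus, for $1/d^2<G<1$, the supremum is attained where this mean equals $G$, and there $K_*(G)=\int dg\,|\nabla\varphi_\lambda|^2>0$. The function $K_*$ is nondecreasing, convex and finite for $G<1$, hence continuous.

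Now $\int dg\sum_r|\phi_r|^2(1-f_r)\le\epsilon$. The variational principle, applied to each $\phi_r$ after a translation by $h_r$, gives $K\ge E_0(\lambda)F+\lambda(F-\epsilon)$. Equation~(\ref{parts}) with $v_r=\phi_r$ gives a second estimate. Therefore every instrument with $F>0$, for all $N$ and $d$, obeys Eq.~(\ref{Kup}) together with
\begin{equation}
K\ge F\,K_*(1-\epsilon/F)\,,\qquad 2\sqrt{K\epsilon}\ge mF-d^2\epsilon\,.
\label{Klow}
\end{equation}

To reach these bounds we need a way to convert one family of states into another. Let $\mu$ label the irreducible representations of $SU(d)$, with dimensions $d_\mu$ and characters $\chi_\mu$. A family of unit vectors has \emph{weights} $p$ if the scalar product of its members $g$ and $g'$ is $\sum_\mu p_\mu\chi_\mu(g^{-1}g')/d_\mu$. Such a family is an isometric image of $\bigoplus_\mu\sqrt{p_\mu/d_\mu}\,\dket{U_g^\mu}$, and these vectors span all blocks with $p_\mu>0$. Given a second family with weights $q$, apply the inverse of the first isometry and then the second isometry. Blocks with $q_\mu=0$ are replaced by any fixed state. This channel converts the first family into the second with fidelity at least
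\begin{equation}
\Big(\sum_\mu\sqrt{p_\mu q_\mu}\Big)^2\ge1-\|\sqrt p-\sqrt q\|^2
\label{conv}
\end{equation}
for every $g$, where the norm is Euclidean. The family $\psi_g^{\otimes M}$ has weights $p^M_\mu=d_\mu\ell_\mu/d^M$, with $\ell_\mu$ the multiplicity of $\mu$ in $(\mathbb C^d)^{\otimes M}$.

We must compare $p^M$ with nearby weights. Let $\sigma$ be a state on $(\mathbb C^d)^{\otimes j}$ that commutes with permutations and with all $U^{\otimes j}$, where $2\le j\le M/2$. Let $\sigma_i$ be its marginal on $i$ sites, and $C_\sigma=\Tr[\sigma\sum_a(\sum_iT_a^{(i)})^2]$ its mean Casimir. On $(\mathbb C^d)^{\otimes M}$, denote the normalized trace by $\tr$, and put $\|X\|_s=(\tr|X|^s)^{1/s}$. Let $R_\sigma$ be the average of $d^j\sigma$ over all choices of $j$ sites. By Schur-Weyl duality \cite{fh}, $R_\sigma$ is a function of $\mu$. A family whose scalar products are
\[
\Tr[\sigma U^{\otimes j}]\,(\Tr U/d)^{M-j}=\tr[R_\sigma U^{\otimes M}]\,,\qquad U=U_g^\dag U_{g'},
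\]
thus has weights $R_\sigma p^M$. We claim that
\begin{equation}
\Big\|\sqrt{R_\sigma}-1-\tfrac12(C_\sigma-jm)W\Big\|_2\le\frac12\Big(\sum_{i=2}^j\beta_i\Big)^2+\frac12\sum_{i=3}^j\beta_i\,,
\label{pert}
\end{equation}
where
\[
W=\frac{\sum_{i<i'}Z^{(ii')}}{mM(M-1)}\,,\qquad
\|W\|_2^2=\frac1{2mM(M-1)}\,,\qquad
\beta_i=2^i\|d^i\sigma_i\|_\infty\Big(\frac{22j^2}{iM}\Big)^{i/2}.
\]

The proof uses Hoeffding's decomposition \cite{hoe}. Split the operators at each site into a multiple of the identity and a traceless part. Then $d^j\sigma=\sum_BH_B$, where $H_B$ acts on the set of sites $B$ and has zero partial trace over each of them. For $|B|=i$ one has $\|H_B\|_\infty\le2^i\|d^i\sigma_i\|_\infty$. The one-site terms vanish by invariance, so
\[
R_\sigma=1+\sum_{i=2}^jR_i\,,\qquad R_i=\binom ji\binom Mi^{-1}\sum_{|B|=i}H_B\,,
\]
with $B$ now ranging over subsets of all $M$ sites. The prefactor is at most $(j/M)^i$. In $\tr R_i^4$, a product of four $H_B$ contributes only if no site belongs to exactly one of the four sets. Their union then has at most $2i$ sites. The number of such products is at most $\binom M{2i}\binom{2i}i^4\le(22M/i)^{2i}$, and hence $\|R_i\|_2\le\|R_i\|_4\le\beta_i$. By invariance the two-site term is $\theta Z$ for some number $\theta$. Since $\tr Z^2=m$, we have $C_\sigma=jm+j(j-1)m\theta$, so $R_2=(C_\sigma-jm)W$. Equation~(\ref{pert}) now follows from $|\sqrt R-1-(R-1)/2|\le(R-1)^2/2$, valid for $R\ge0$.

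Fix $d$ and $1/d^2<G<1$. Take a ground state $\varphi_\lambda$ with $-E_0'(\lambda)$ slightly above $G$, and truncate its character expansion. This gives a normalized function $\varphi=\sum_\nu c_\nu\chi_\nu$ with $\int dg\,|\varphi|^2|\Tr U_g|^2/d^2>G$, and with $\int dg\,|\nabla\varphi|^2$ as close to $K_*(G)$ as we wish. Consider a pointer with wave function $\varphi_g(h)=\varphi(h^{-1}g)$. The instrument converts $\Psi_g$ into $\Psi_g\otimes\varphi_g$ by the channel of Eq.~(\ref{conv}), reads the position $h$ of the pointer, and guesses $\psi_h$.

The finitely many $\nu$ are trivial on the center, so they all occur in $(\mathbb C^d)^{\otimes j}$ for some multiple $j$ of $d$. Let $\sigma$ give weight $|c_\nu|^2$ to the normalized projector on the sector $\nu$, and let $\sigma'$ be the normalized projector on the trivial sector. With $M=N+j$, the target has weights $R_\sigma p^M$ and the input has weights $R_{\sigma'}p^M$. Moreover, $C_\sigma=\int dg\,|\nabla\varphi|^2$ and $C_{\sigma'}=0$. By Eq.~(\ref{pert}), the distance in Eq.~(\ref{conv}) is
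\[
\|\sqrt{R_\sigma}-\sqrt{R_{\sigma'}}\|_2=\frac{C_\sigma}{\sqrt{8m}\,N}+O(N^{-3/2})\,.
\]
Its square bounds $\delta$. The output is within trace distance $O(1/N)$ of the target, so the estimation fidelity exceeds $G$ for large $N$. Equations~(\ref{Kup}) and (\ref{Klow}) give the matching lower bound on $\delta$, and we have our first result. \emph{For fixed $d$ and $1/d^2<G<1$, the optimal operation fidelity among all instruments with estimation fidelity at least $G$ satisfies}
\begin{equation}
\lim_{N\to\infty}N^2(1-F)=\frac{K_*(G)^2}{8(d^2-1)}\,.
\label{res1}
\end{equation}

For qubits the curve can be written with a classical special function. If $U_g$ has eigenvalues $e^{\pm i\vartheta}$, then $u=\varphi_\lambda\sin\vartheta$ solves $-u''-u-\lambda u\cos^2\vartheta=E_0u$ with $u(0)=u(\pi)=0$. This is Mathieu's equation. In terms of its characteristic value $a_1$,
\begin{equation}
K_*(G)=\sup_{q\ge0}\,[a_1(q)-1+2q(2G-1)]\qquad(d=2).
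\end{equation}

We now let $G$ approach one, and allow $d$ to grow. We need the error of a destructive measurement on $k$ copies, with a bound uniform in $d$. The measurement of Ref.~\cite{cds} gives the outcome $h$ with density $|\sum_\mu\sqrt{p^k_\mu}\,\chi_\mu(h^{-1}g)|^2$. We show that it achieves
\begin{equation}
\epsilon\le\frac\omega4(1+10\,\omega)\,,\qquad\omega=\frac m{k+1}\,.
\label{est}
\end{equation}

By Pieri's rule and the orthogonality of characters, $G=d^{-2}\sum_\kappa(\sum_\mu\sqrt{p^k_\mu})^2$. Here $\kappa$ is a diagram with $k+1$ boxes, and $\mu$ is obtained from it by removing one box. Let $\gamma$ be the content of that box (column minus row), and put $X=d(d+\gamma)/(k+1)$. The hook formulas \cite{fh} give $\ell_\mu/d_\mu=k!/\prod_{\rm boxes}(d+{\rm content})$, whence $p^k_\mu/p_\kappa^{k+1}=(d_\mu/d_\kappa)^2X$.

Draw $\kappa$ from $p^{k+1}$, and then $\mu$ with probability $d_\mu/(d\,d_\kappa)$. These probabilities sum to at most one, since each $\mu$ occurs in the product of $\kappa$ with the dual of the defining representation. Set $X=0$ on the remaining event. Then
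\[
G=\av\big[(\av[\sqrt X\,|\,\kappa])^2\big]\ge(\av\sqrt X)^2 .
\]
The probability of $(\mu,\kappa)$, multiplied by $X$, equals $\ell_\mu d_\kappa/d^{k+1}$. This is the normalized dimension of the subspace of $(\mathbb C^d)^{\otimes(k+1)}$ with type $\mu$ on the first $k$ sites and type $\kappa$ on all sites. On that subspace the Jucys-Murphy operator $\sum_{i\le k}S^{(i,k+1)}$ equals $\gamma$ \cite{ov}. With $t=X-1$ and $Y=\sum_{i\le k}Z^{(i,k+1)}$, we therefore have
\[
\av[(1+t)t^s]=\tr\Big(\frac{m+Y}{k+1}\Big)^s,\qquad s=0,1,2,\dots
\]
Each $Z^{(i,k+1)}$ has zero partial trace over site $i$, and $\tr Z^3=-2m$. Thus $\tr Y=0$, $\tr Y^2=km$ and $\tr Y^3=-2km$, which yield
\[
\av t=0\,,\qquad\av t^2=\omega\,,\qquad\av t^3=\frac{m(m-1)}{(k+1)^2}\ge0\,,\qquad\av t^4\le3\omega^2+\omega^3 .
\]
For $t\ge-1$ one has $\sqrt{1+t}\ge1+t/2-t^2/8+t^3/16-5t^4/16$. Indeed, the Taylor remainder after third order is $-\frac5{32}t^4\int_0^1(1-s)^3(1+st)^{-7/2}ds$, and the integral is at most $2$. Hence $\epsilon\le2(1-\av\sqrt X)\le\omega/4+\frac58(3\omega^2+\omega^3)$. This proves Eq.~(\ref{est}) for $\omega\le1$, and for larger $\omega$ it is trivial.

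Our second instrument measures $k$ copies in this way, with $k$ a multiple of $d$. It converts the other $n=N-k$ copies into $N$ copies by the channel of Eq.~(\ref{conv}). To evaluate it, apply Eq.~(\ref{pert}) with $j=d$ and $\sigma$ the totally antisymmetric state. Then $R_\sigma p^M=p^{M-d}$, $C_\sigma=0$, and $\|d^i\sigma_i\|_\infty=d^i/\binom di\le i^i$. So $\beta_i\le(88\,i\,d^2/M)^{i/2}$. The ratio of two consecutive bounds is at most $(264\,d^3/M)^{1/2}$. When $M/d^3$ is large, both sums in Eq.~(\ref{pert}) are therefore bounded by geometric series, and
\[
\|\sqrt{p^{M-d}}-\sqrt{p^M}\|\le\frac dM\sqrt{\frac m8}\,\big[1+O(d/\sqrt M)\big].
\]
Adding $k/d$ such steps by the triangle inequality gives $\delta\le(1+o(1))\,mk^2/(8n^2)$ as $n/d^3\to\infty$.

For prescribed $\epsilon$ and $\delta$, take for $k$ the least multiple of $d$ above $m(1+40\epsilon)/(4\epsilon)$, which suffices by Eq.~(\ref{est}). Then take $n=(1+o(1))k\sqrt{m/(8\delta)}$. As $\epsilon,\delta\to0$ one has $n/d^3\to\infty$ and $k/n\to0$, uniformly in $d$. Conversely, Eq.~(\ref{Kup}) and the second inequality in Eq.~(\ref{Klow}) force $N\sqrt{8m\delta}\ge(1-o(1))\,m^2/(4\epsilon)$. This proves our second result. \emph{The least number of copies that allows $G\ge1-\epsilon$ and $F\ge1-\delta$ is}
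\begin{equation}
N=(1+o(1))\,\frac{(d^2-1)^{3/2}}{8\,\epsilon\sqrt{2\delta}}\,,
\label{res2}
\end{equation}
\emph{where $o(1)$ vanishes as $\epsilon,\delta\to0$, at any relative rate and uniformly in $d\ge2$.}

For comparison, the same strategy built from the optimal universal estimator \cite{bm} and cloner \cite{wer} in dimension $d^2$ has $k\simeq m/\epsilon$ and $\delta\simeq mk/N$. It takes $N\simeq m^2/(\epsilon\delta)$ copies. Using the promise of maximal entanglement thus saves a factor of order $d/\sqrt\delta$.

We turn to the fidelity $F_1$. In analogy with Ref.~\cite{sac}, we introduce a normalized information and a normalized disturbance,
\begin{equation}
I=\frac{(d^2G-1)^2}{4mN(1-G)}\,,\qquad D=\frac{4N}m(1-F_1)\,.
\end{equation}
By Eq.~(\ref{vt}), $0\le I\le1$. For accurate estimates $I\simeq m/(4N\epsilon)$, the ratio of the least possible error to the actual one. The optimal curve will be
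\begin{equation}
D_*(I)=\min_{\rho>0}\Big[\frac{(1-\rho\sqrt{1-I})^2}{I}+\Big(\rho-\frac1\rho\Big)^2\Big],\qquad D_*(0)=0\,.
\label{curve}
\end{equation}
The minimizer is the root $\rho\ge1$ of $\rho^4-\rho^3\sqrt{1-I}=I$. One has $D_*(1)=1$, and $D_*\simeq I^2$ for small $I$.

The function $D_*$ is nondecreasing. To see this, put $c=\sqrt{1-I}$, take a minimizer $\rho\ge1$, and increase $c$ to $c'<1$. If $\rho\le1/c'$, the first term in Eq.~(\ref{curve}) does not grow, since its derivative in $c$ is $2(1-\rho c)(c-\rho)/(1-c^2)^2\le0$. Otherwise, replacing $\rho$ by $1/c'$ removes the first term and lowers the second.

For the lower bound we may assume $I>0$, $N>d^2$ and $D<1$, since it will be trivial otherwise. Let $B_a=\sum_i(|\psi\rangle\langle e_a|)^{(i)}$. These operators satisfy
\[
B_a+B_a^\dag=\partial_aQ\,,\qquad\sum_a[B_a,B_a^\dag]=d^2Q-N=-\tfrac12\Delta Q\,,\qquad\sum_aB_a^\dag B_a\le N(N-Q)\,,
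\]
the last by the Cauchy-Schwarz inequality for the sum over $i$. Consider the four arrays
\[
w_{ra}=\frac{A_r\partial_a\Psi}{\sqrt{mN}}\,,\quad
x_{ra}=\frac{(B_a^\dag+B_a)A_r\Psi}{\sqrt{mN}}\,,\quad
y_{ra}=\frac{(B_a^\dag-B_a)A_r\Psi}{\sqrt{mN}}\,,\quad
u_{ra}=(\partial_af_r)A_r\Psi\,,
\]
with the real scalar product $(x,y)=\operatorname{Re}\int dg\sum_{r,a}\langle x_{ra}|y_{ra}\rangle$. Put $\alpha=(d^2F_1-1)/m=1-d^2D/(4N)>0$. Then
\begin{equation}
|w|=1\,,\quad(w,x)=(x,y)=\alpha\,,\quad|x-y|^2\le D\,,\quad(u,y)=0\,,\quad(u,w)^2\ge I|u|^2 .
\end{equation}
The value of $(w,x)$ follows by integration by parts, and that of $(x,y)$ from the commutator. The product $(u,y)$ vanishes because $B_a^\dag-B_a$ is anti-Hermitian. The last relation follows from Eqs.~(\ref{lap}) and (\ref{parts}), which also show that $u\ne0$.

Let $\rho=1/|y|$ and $c=\rho\,(w,y)$. Since $u\perp y$, Bessel's inequality for $w$ gives $c^2\le1-I$. The components of $x/\alpha$ along the orthonormal vectors $\rho y$ and $(w-c\rho y)/\sqrt{1-c^2}$ are $\rho$ and $(1-\rho c)/\sqrt{1-c^2}$. Therefore
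\[
\frac{|x|^2}{\alpha^2}+|y|^2\ge2+\Big(\rho-\frac1\rho\Big)^2+\frac{(1-\rho|c|)^2}{1-c^2}\ge2+D_*(I)\,.
\]
It follows that $D\ge|x|^2+|y|^2-2\alpha\ge\alpha^2D_*-2(1-\alpha)$. With $\tau=d^2/N$ and $D<1$, this gives $D(1+\tau/2)\ge(1-\tau/4)^2D_*$. We conclude that \emph{for all $N$ and $d$, every instrument satisfies}
\begin{equation}
D\ge\Big(1-\frac{d^2}N\Big)D_*(I)\,.
\label{res3}
\end{equation}

This bound is reached by measuring some of the copies and squeezing the rest. Fix $0<I_0\le1$, and let $\rho$ be the minimizer in Eq.~(\ref{curve}) at $I_0$. From now on constants may depend on $I_0$, and $N/d^2$ is large. Measure $k=\lceil I_0N\rceil$ copies as in Eq.~(\ref{est}), with outcome $h$. Equation~(\ref{est}) and Eq.~(\ref{vt}) for $k$ copies give $\epsilon=(m/4k)[1+O(d^2/N)]$, so $I=I_0+O(d^2/N)$.

Using occupation numbers of the states $e_a(h)$, identify the symmetric subspace of $M$ copies with the subspace $\hat n\le M$ of the Fock space of $m$ modes $b_a$. Here $\hat n=\sum_ab_a^\dag b_a$. To the remaining $n=N-k$ copies apply the squeezing unitary $V$ defined by
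\[
V^\dag b_aV=\rho_+b_a+\rho_-b_a^\dag\,,\qquad\rho_\pm=(\rho\pm1/\rho)/2\,.
\]
Finally, test whether $\hat n\le N$. If so, return the result as a state of $N$ copies. If not, return any state.

To evaluate $D$, write $\psi_g=z_0\psi_h+\sum_az_ae_a(h)$ up to a phase, with $z_0\ge0$. Split $z=(z_1,\dots,z_m)=z'+iz''$ into real and imaginary parts. From here on $\av$ averages over $g$ and $h$, so $\av|z|^2=\epsilon$. The overlap $f=z_0^2$ depends only on $h^{-1}g$, and the metric is bi-invariant. Its gradients in $g$ and in $h$ thus have the same squared norm, $4z_0^2|z'|^2$. The first inequality in Eq.~(\ref{vt}) then gives $\av[z_0^2|z'|^2]\ge(m/4k)[1-O(d^2/N)]$. Now $|z|^2-z_0^2|z'|^2=|z|^4+z_0^2|z''|^2$, and this dominates both $|z|^4$ and $|z''|^2$. Hence
\begin{equation}
\av|z|^4=O(m^2/N^2)\,,\qquad\av|z''|^2=O(m^2/N^2)\,.
\label{mom}
\end{equation}

Let $\Theta_M$ be the Fock vector of $\psi_g^{\otimes M}$. It occupies the single mode along $z$, with a binomial distribution of $\hat n$, and $b_a\Theta_n=\sqrt n\,z_a\Theta_{n-1}$. Each binomial probability for $n$ trials is at least $z_0^2$ times the one for $n-1$ trials, so $\langle\Theta_{n-1}|\Theta_n\rangle\ge z_0$. With $\tilde b_a=b_a-\sqrt n\,z_a$, it follows that
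\[
\zeta\equiv\sum_a\|\tilde b_a\Theta_n\|^2\le2n|z|^2(1-z_0)\le2n|z|^4 .
\]
For the squeezed vector $\Xi=V\Theta_n$, define $L^2=\sum_a\|(b_a-\sqrt Nz_a)\Xi\|^2$. We have
\[
V^\dag(b_a-\sqrt Nz_a)V=\rho_+\tilde b_a+\rho_-\tilde b_a^\dag+v_a\,,\qquad
v=(\rho\sqrt n-\sqrt N)z'+i(\sqrt n/\rho-\sqrt N)z'' .
\]
The commutation relations give $\sum_a\|(\rho_-\tilde b_a^\dag+v_a)\Theta_n\|^2\le\rho_-^2m+(|v|+\rho_-\sqrt\zeta)^2$. By the triangle inequality, $L\le(\rho_-^2m+|v|^2)^{1/2}+\rho\sqrt\zeta$. Using Eq.~(\ref{mom}) and $\av|z'|^2\le\epsilon$, we obtain
\begin{equation}
\av L^2\le\frac m4\big[D_*(I_0)+O(d/\sqrt N)\big].
\label{L}
\end{equation}

It remains to relate $L$ to $F_1$. A symmetric vector $\Omega$ of $N$ copies decomposes over the first copy as
\[
\sqrt N\,\Omega=\psi_h\otimes b_0\Omega+\sum_ae_a(h)\otimes b_a\Omega\,,\qquad b_0=\sqrt{\max(N-\hat n,0)}\,.
\]
Subtract $\psi_g\otimes b_0\Omega$, which is annihilated by $1-P_g^{(1)}$. This gives
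\[
\langle\Omega|N-Q_g|\Omega\rangle\le(1-z_0)^2N\|\Omega\|^2+\sum_a\|(b_a-z_ab_0)\Omega\|^2 .
\]
Take for $\Omega$ the projection of $\Xi$ on $\hat n\le N$. Then $(b_a-z_ab_0)\Omega$ is the projection of $(b_a-z_ab_0)\Xi$ on $\hat n\le N-1$. Also $(\sqrt N-b_0)^2\le\hat n$. The test fails with probability at most $\langle\hat n^2\rangle/N^2$, where brackets denote expectations in $\Xi$. Therefore
\begin{equation}
N(1-F_1)\le\av\Big[N|z|^4+\big(L+|z|\langle\hat n\rangle^{1/2}\big)^2+\langle\hat n^2\rangle/N\Big].
\label{F1}
\end{equation}

To control the moments of $\hat n$, write $V^\dag\hat nV=(\rho_+^2+\rho_-^2)\hat n+\rho_-^2m+\rho_+\rho_-\sum_a(b_a^2+b_a^{\dag2})$. By the Cauchy-Schwarz inequality, $\sum_ab_a^2$ maps the sector $\hat n=s$ to the sector $s-2$ with norm at most $\sqrt{s(s+m-2)}$. So this operator and its adjoint both have norm at most $s+m$ on the sector $s$. Hence $\langle\hat n^2\rangle^{1/2}=O(\|(\hat n+m)\Theta_n\|)=O(N|z|^2+m)$. By Eq.~(\ref{mom}), the quantities $N|z|^4$, $|z|^2\langle\hat n\rangle$ and $\langle\hat n^2\rangle/N$ all have mean $O(m^2/N)$. Equations~(\ref{L}) and (\ref{F1}) now give our last result. \emph{For every $0<I_0\le1$, the above instrument achieves}
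\begin{equation}
I=I_0+O(d^2/N)\,,\qquad D\le D_*(I_0)+O(d/\sqrt N)\,,
\label{res4}
\end{equation}
\emph{with constants depending only on $I_0$. By Eq.~(\ref{res3}), $D=D_*(I)$ is therefore the optimal tradeoff in the limit $N/d^2\to\infty$, whether $d$ is fixed or grows.} By contrast, replacing the $k$ measured copies with copies of the guess gives $D\to1$, however small $I_0$ is.

In conclusion, we have extended the information-disturbance tradeoff for a maximally entangled state from one copy to many, with sharp constants in every dimension and for both the joint and the single-copy operation fidelity. In both cases the disturbance is quadratic in the information when a small fraction of the available information is extracted. The inequalities hold for every $N$, but we have shown them to be tight only asymptotically, and for $N=1$ the exact curve remains that of Ref.~\cite{sac}. The exact curve at finite $N>1$ is left open, as is the optimal joint fidelity when $I$ stays of order one.

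\end{document}
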